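\documentclass[10pt,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\AAA}{\mathbb{A}}
\newcommand{\ooo}{\mathcal{O}}
\newcommand{\ago}{\mathfrak{a}}
\newcommand{\cgo}{\mathfrak{c}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\zzz}{\mathfrak{z}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\pol}{\mathrm{pol}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\CT}{CT}
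\DeclareMathOperator{\res}{res}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\setcounter{secnumdepth}{3}
\setcounter{tocdepth}{1}

\title[Cuspidal representations and Hitchin stacks]{Counting cuspidal automorphic representations by Hitchin stacks without a genericity hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a curve over a finite field, and let $G$ be a split semisimple group for which the characteristic is very good. We count, with multiplicity, the cuspidal automorphic representations of $G$ that contain given irreducible Deligne--Lusztig representations at a non-empty finite set $S$ of places of $X$ and are unramified elsewhere. H.~Yu studied this problem when the local types exclude all Eisenstein series and one of them comes from a split torus at a rational point. We remove both hypotheses. The count is an explicit combination of weighted point counts on the inertia stacks of Hitchin stacks of twisted Levi subgroups. The main step holds in every characteristic. It identifies the count with the value of the polynomial part of a truncated trace at $\chi(X-S)$ times the half-sum of the positive coroots.
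\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth, projective, geometrically connected curve of genus $g$ over a finite field $k=\mathbb{F}_q$ of characteristic $p$, and let $F$ be its function field. Drinfeld \cite{Dr} counted the unramified cuspidal representations of $GL_2$ over $F$ and found an answer resembling a Lefschetz formula. Deligne \cite{De2} asked for such counts in every rank and with prescribed ramification. For $GL_n$, Deligne and Flicker \cite{DF} treated principal unipotent monodromy. H.~Yu obtained formulas in terms of Higgs bundles in the unramified case \cite{Yu1}, in the generic tame case \cite{Yu2}, and in all tame cases of rank two \cite{Yu3}.

For a general split semisimple group $G$, the exact counts known to us rely on local conditions that exclude Eisenstein series. Gross \cite{Gr} and Fukayama \cite{Fu} consider Steinberg and simple supercuspidal components. Our starting point is \cite[Theorem 1.1]{Yu}. There one prescribes a Deligne--Lusztig representation $\pm R_{T_v}^G\theta_v$ at each place $v$ of a finite set $S$, and the sum of the cuspidal multiplicities is written in terms of Hitchin stacks. The hypotheses are that $p$ is very good for $G$ and that:
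\begin{enumerate}
\item[(a)] the type is a \emph{cuspidal filter}, that is, it occurs in no representation induced from an automorphic representation of a proper Levi subgroup;
\item[(b)] $S$ contains a rational point at which the torus is split;
\item[(c)] each $\theta_v$ remains in general position over every finite extension.
\end{enumerate}

We remove (a) and (b). We also replace (c) by the condition that $\theta_v$ is in general position, which only says that $\pm R_{T_v}^G\theta_v$ is irreducible. Without (a), the continuous spectrum of any Levi subgroup may intervene, and we compute its contribution in closed form. Without (b), Levi subgroups with non-split centre appear. Even under (a)--(c) our formula has terms that are absent from \cite{Yu} when $G$ is not simply connected. Appendix \ref{app} shows that they are needed.

\subsection{Main theorem}
Fix a split semisimple group $G$ over $k$ of rank $r$, a split maximal torus $T$, and a Borel subgroup $B\supseteq T$. Let $S$ be a non-empty finite set of closed points of $X$, and put
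\[D=2g-2+\deg S .\]
For $v\in S$, let $T_v$ be a maximal torus of $G$ over the residue field $\kappa_v$, and let $\theta_v$ be a complex character of $T_v(\kappa_v)$. For a $k$-subgroup $L$ of $G$, put $L_S=\prod_{v\in S}\mathrm{R}_{\kappa_v|k}L$. Separately, let
\[\mathbb{T}=\prod_{v\in S}\mathrm{R}_{\kappa_v|k}T_v\subseteq G_S .\]
Write $\ttt$ for the Lie algebra of $\mathbb{T}$, and $\theta=\prod_v\theta_v$ for the resulting character of $\mathbb{T}(k)$. For a reductive $k$-group $H$, let $\epsilon(H)$ be $-1$ raised to the $k$-rank of $H$.

In this subsection $p$ is very good for $G$. We fix a non-degenerate invariant symmetric form $\langle\ ,\ \rangle$ on $\mathfrak{g}$. By taking traces it induces one on the Lie algebra of $G_S$.

\subsubsection{Flats}
Over $\bar k$ the group $G_S$ is a product of $\deg S$ copies of $G$.

\begin{definition}
A \emph{flat} is a subtorus of $\mathbb{T}_{\bar k}$ that is $G_S(\bar k)$-conjugate to the diagonal image of the connected centre of a Levi subgroup of $G_{\bar k}$. We denote by $\mathcal{Z}$ the set of flats defined over $k$.
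\end{definition}

The number of flats depends only on the root system and on $\deg S$. The trivial torus is a flat.

Let $Z\in\mathcal{Z}$. The projections $Z_{\bar k}\to G_{\bar k}$ lie in a single conjugacy class. This class is stable under Frobenius and has connected stabilizers. By Lang's theorem, after conjugating $(\mathbb{T},\theta)$ by $G_S(k)$, the flat $Z$ becomes the diagonal image of the connected centre of a twisted Levi subgroup $L_Z\subseteq G$ defined over $k$. Then $\mathbb{T}$ is a maximal torus of $L_{Z,S}$. We arrange that the maximal split subtorus $A_Z$ of $Z$ lies in $T$, and we put
\[M_Z=C_G(A_Z),\qquad a_Z=\dim A_Z,\qquad \Lambda_Z=\Hom(X^*(M_Z),\mathbb{Z}).\]
The degree of an $L_Z$-bundle over $X_{\bar k}$ is an element of $X_*(Z_{\bar k})\otimes\mathbb{Q}$. It lies in $\Lambda_Z$ if the bundle is defined over $k$. Let $\bar\alpha^\vee$ be the image of a coroot $\alpha^\vee$ in $\Lambda_Z\cong\mathbb{Z}^{a_Z}$, and set
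\begin{equation}\label{bZ}
b_Z=\sum_{\{\alpha_1,\dots,\alpha_{a_Z}\}}\bigl|\det(\bar\alpha_1^\vee,\dots,\bar\alpha_{a_Z}^\vee)\bigr| .
\end{equation}
The sum is over the sets of $a_Z$ positive roots of $G$. In particular $b_Z=1$ when $a_Z=0$.

\subsubsection{Hitchin moduli stacks}
Write $\zzz$ for the Lie algebra of a flat $Z$. We call $t\in\ttt(k)$ \emph{$Z$-generic} if
\begin{enumerate}
\item[(i)] $t$ is orthogonal to $\zzz$;
\item[(ii)] $t$ is not orthogonal to $\zzz'$ for any flat $Z'\supsetneq Z$ over $\bar k$;
\item[(iii)] no root of $L_{Z,S}$ vanishes on $t$.
\end{enumerate}
These conditions concern only the auxiliary element $t$, and not $\theta$.

For $d\in\Lambda_Z$, let $\mathcal{M}_Z^d(t)$ be the stack of pairs $(\mathcal{E},\varphi)$, where $\mathcal{E}$ is an $L_Z$-bundle of degree $d$ and $\varphi\in H^0(X,\mathrm{ad}(\mathcal{E})\otimes\omega_X(S))$ has residue along $S$ conjugate to $t$. It is of finite type without any stability condition (Lemma \ref{bounded}). An automorphism $s$ of $(\mathcal{E},\varphi)$ fixes the residue, so it determines an element $\bar s\in\mathbb{T}(k)$.

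For $\bar s\in\mathbb{T}(k)$, let $H_{\bar s}$ be the neutral component of its centralizer in $L_{Z,S}$. Put
\[N(\bar s)=\frac12\Bigl(D\,\frac{\dim H_{\bar s}}{\deg S}-r\deg S\Bigr)+\dim Z,\qquad
\mathrm{w}_Z(\bar s)=\epsilon(G_S)\,\epsilon(H_{\bar s})\,\theta(\bar s)\,q^{-N(\bar s)} .\]
The geometric quantity in our formula is the following count on the inertia stack:
\begin{equation}\label{hitchin}
\hh_Z^d(\theta)=\sum_{(\mathcal{E},\varphi)\in\mathcal{M}_Z^d(t)(k)}\ \frac{1}{|\Aut(\mathcal{E},\varphi)|}\sum_{s\in\Aut(\mathcal{E},\varphi)}\mathrm{w}_Z(\bar s).
\end{equation}
It is independent of $t$ and periodic in $d$ (Proposition \ref{hprop}). Let $\hh_Z(\theta)$ be its mean value over $d\in\Lambda_Z$.

Apart from the case $p=2$, $\deg S=1$, generic elements exist once $q$ exceeds a bound depending only on the root system and on $\deg S$. In that one case (iii) may conflict with (i), and the residues are then weighted by Green functions, as in \eqref{weighted}. In Section \ref{geom} we define $\hh_Z^d(\theta)$ for every $q$ as a finite sum over $L_Z$-bundles. When $k$ is too small to contain a generic element, this sum is the value at $n=1$ of a canonical interpolation of the Hitchin counts over $\mathbb{F}_{q^n}$, $n\gg0$.

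\subsubsection{The sum of multiplicities}
Let $\AAA$ be the ring of ad\`eles of $F$ and $\ooo$ its subring of integral ad\`eles. We inflate
\[\rho=\epsilon(G_S)\epsilon(\mathbb{T})\,R_{\mathbb{T}}^{G_S}\theta=\bigotimes_{v\in S}\rho_v\]
to a virtual representation of $K=G(\ooo)$. The character $\theta_v$ is \emph{in general position} if no non-trivial $\kappa_v$-rational element of the Weyl group of $T_v$ fixes it. By \cite[6.8, 7.4]{DL}, $\rho$ is an irreducible representation exactly when all the $\theta_v$ are in general position. For a cuspidal automorphic representation $\pi$ of $G(\AAA)$, let $m_\pi$ be its multiplicity and $\pi_\rho$ its $\rho$-isotypic part.

\begin{theorem}\label{main}
Suppose that $p$ is very good for $G$ and that $\rho$ is irreducible. Then, with the convention $0^0=1$,
\begin{equation}\label{mainformula}
\sum_{\pi:\ \pi_\rho\neq0}m_\pi\ =\ \sum_{Z\in\mathcal{Z}}\,(2-2g-\deg S)^{a_Z}\;b_Z\;\hh_Z(\theta).
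\end{equation}
Moreover:
\begin{enumerate}
\item $\hh_Z(\theta)=0$ unless $\theta$ is trivial on $Z(k)$ and on the diagonally embedded centre $Z_G(k)$.
\item If $\rho$ is a cuspidal filter, then the left side of \eqref{mainformula} is the sum of the $\hh_Z(\theta)$ over the anisotropic $Z\in\mathcal{Z}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Under (b) every $Z\in\mathcal{Z}$ is split. So under (a) and (b) only the trivial flat remains. If $G$ is also simply connected, a triple $(\mathcal{E},\varphi,s)$ is a Higgs bundle for the centralizer of an elliptic element of $T(k)$. Then \eqref{hitchin} becomes a sum over the split elliptic coendoscopic groups, as in \cite{Yu}.
\end{remark}

\begin{remark}
Take $G=PGL_2$, $S\subseteq X(k)$ and all $T_v$ split. Let $R$ be the number of relations $\prod_v\theta_v^{\pm1}=1$, counted up to a global sign. The non-trivial flats then contribute $-2DR\,|\mathrm{Pic}^0_X(k)|$. This has the same form as the correction term for rank two local systems in \cite{Yu3}.

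Formula \eqref{mainformula} can fail as soon as a single $\theta_v$ is not in general position (Appendix \ref{app}). We do not treat types attached to other maximal parahoric subgroups.
\end{remark}

\subsection{Some auxiliary results}
For a sufficiently regular dominant $Y\in X_*(T)\otimes\mathbb{R}$, let $\mathcal{B}_Y$ be the finite set of $G$-bundles whose instability is bounded by $Y$ (see \S\ref{trunc}). The sum
\begin{equation}\label{JY}
J(Y)=\sum_{E\in\mathcal{B}_Y}\dim\rho^{\Aut(E)}
\end{equation}
plays the role of Arthur's truncated trace. It is a quasi-polynomial in $Y$, and $J^{\pol}$ denotes its polynomial part (\S\ref{polpart}). Let $\eta$ be the half-sum of the positive coroots.

\subsubsection{The spectral side}
The cuspidal spectrum is isolated by evaluating $J^{\pol}$ at a point far outside the range where \eqref{JY} defines it.

\begin{theorem}[see Theorem \ref{spectral}]\label{introspec}
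In every characteristic, if $\rho$ is irreducible then
\[\sum_{\pi:\ \pi_\rho\neq0}m_\pi=J^{\pol}(-D\eta).\]
\end{theorem}

We normalize pseudo-Eisenstein series by products of $L$-functions, as one does for compactified Eisenstein series \cite{BG}. The Riemann hypothesis shows that these products generate the unit ideal of a Hecke algebra. This turns each Eisenstein contribution into a count of lattice points in a polytope, and that polytope shrinks to a point at $Y=-D\eta$. For $GL_n$, degrees of $L$-functions already govern the spectral side in \cite{Yu1}.

The deep inputs are the parameters of V.~Lafforgue \cite{VL} and Genestier--Lafforgue \cite{GL}, their computation on inertia in depth zero in Eteve's thesis \cite{Et}, and the purity theorems of Deligne \cite{De1} and L.~Lafforgue \cite{LL}. On the way we show that the cuspidal representations concerned are tempered outside $S$ (Proposition \ref{pure}). The idea of combining unitarity with Frobenius weights is also used by Ciubotaru and Harris \cite{CH}.

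\subsubsection{The geometric side}
Let $\vv_M(Y)$ be Arthur's volume polynomial for a Levi subgroup $M$ (\S\ref{nota}).

\begin{theorem}[see Theorem \ref{geometric}]\label{introgeom}
If $p$ is very good for $G$, then for every character $\theta$
\[J^{\pol}(Y)=\sum_{Z\in\mathcal{Z}}\vv_{M_Z}(Y)\,\hh_Z(\theta).\]
\end{theorem}

The passage from the group to its Lie algebra, through the character formula and Springer's hypothesis, comes from \cite{Yu}. We carry it out for one bundle at a time. The use of a generic residue goes back to Crawley-Boevey and Van den Bergh \cite{CV}. Schiffmann \cite{Sc} related indecomposable vector bundles to Higgs bundles, and Jakob and Yun \cite{JY} used generic residues to count absolutely indecomposable $G$-bundles.

\subsection{Outline of the article}
Section \ref{reduction} contains the reduction theory and a lemma on lattice points. Section \ref{geom} proves Theorem \ref{introgeom}. Section \ref{types} studies the local types and the associated $L$-functions. Section \ref{sum} proves Theorems \ref{introspec} and \ref{main}. Appendix \ref{app} works out two examples.

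\section{Reduction theory and polytopes}\label{reduction}
In this section $p$ is arbitrary.

\subsection{Notation}\label{nota}
Let $W$ be the Weyl group, $\Delta$ the set of simple roots, and $(\varpi_\alpha)_{\alpha\in\Delta}$ the fundamental weights. Put $\ago=X_*(T)\otimes\mathbb{R}$. We say that $Y\in\ago$ is sufficiently regular if all the $\alpha(Y)$, $\alpha\in\Delta$, are large enough.

The letter $M$ denotes a Levi subgroup containing $T$. Its connected centre is $A_M$ and its Weyl group is $W_M$. Put $\Lambda_M=\Hom(X^*(M),\mathbb{Z})$ and $\ago_M=\Lambda_M\otimes\mathbb{R}$. As usual, $\ago_M$ is both a quotient and a subspace of $\ago$. We give it the measure for which $\Lambda_M$ has covolume $1$.

Let $\mathcal{P}(M)$ be the set of parabolic subgroups $P=MN_P$ with Levi factor $M$, and let $\bar N_P$ be the unipotent radical opposite to $N_P$. Let $\Sigma_P\subseteq\Lambda_M$ be the set of images $\bar\alpha^\vee$ of the coroots of $N_P$, and let $\cgo_P$ be the closed cone that it generates. For $\beta\in\Sigma_P$, let $m_\beta$ be the number of coroots with image $\beta$.

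For $Y\in\ago$, let $Y_P$ be the projection of $wY$ to $\ago_M$, where $w\in W$ satisfies $wBw^{-1}\subseteq P$. For example, $\eta_P=\frac12\sum_{\beta\in\Sigma_P}m_\beta\beta$. If $Y$ is regular dominant, then
\[\Pi_M(Y)=\bigcap_{P\in\mathcal{P}(M)}(Y_P-\cgo_P)\]
is a simple polytope with vertices $Y_P$. It is the projection to $\ago_M$ of the convex hull of $WY$, and it is contained in that hull. Its volume $\vv_M(Y)$ is a homogeneous polynomial in $Y$ of degree $\dim\ago_M$; see \cite[\S6]{Ar}.

The convex hull of $W\eta$ is the zonotope $\sum_{\alpha>0}[-\frac12\alpha^\vee,\frac12\alpha^\vee]$. The formula for the volume of a zonotope therefore gives
\begin{equation}\label{zonotope}
\vv_{M_Z}(\eta)=b_Z .
\end{equation}

Define $H_P:G(\AAA)\to\Lambda_M$ by $q^{\chi(H_P(nm\kappa))}=|\chi(m)|$ for $\chi\in X^*(M)$, $n\in N_P(\AAA)$, $m\in M(\AAA)$ and $\kappa\in K$. We identify $M(F)\backslash M(\AAA)/M(\ooo)$ with the groupoid of $M$-bundles, in such a way that $m$ has degree $H_P(m)$.

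\subsection{Truncation}\label{trunc}
Put
\[\mathcal{B}_Y=\{x\in G(\AAA)\mid \varpi_\alpha(H_B(\gamma x))\leq\varpi_\alpha(Y)\ \text{for all }\gamma\in G(F),\ \alpha\in\Delta\}.\]
We also regard $\mathcal{B}_Y$ as a set of $G$-bundles. Call $x$ \emph{$c$-reduced} if $\alpha(H_B(x))\geq-c$ for all $\alpha\in\Delta$. By \cite{Ha1} there is a $c$ such that every $G(F)$-orbit contains a $c$-reduced element. Hence $\mathcal{B}_Y$ consists of finitely many bundles.

\begin{lemm}\label{reduced}
Fix $c>0$ and let $Y$ be sufficiently regular. A $c$-reduced $x$ lies in $\mathcal{B}_Y$ if and only if $\varpi_\alpha(H_B(x))\leq\varpi_\alpha(Y)$ for all $\alpha\in\Delta$.
\end{lemm}
\begin{proof}
The condition is clearly necessary. Assume it, and put $\nu=H_B(x)$. Then $Y-\nu$ is a non-negative combination of simple coroots, so
\begin{equation}\label{obtuse}
2\varpi_\alpha(Y-\nu)\geq\alpha(Y-\nu)\qquad(\alpha\in\Delta).
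\end{equation}
Fix $\alpha$, and take an irreducible representation of $G$ with highest weight $\varpi=n\varpi_\alpha$, $n\geq1$. The vector bundle that it attaches to $x$ is filtered by line bundles of degrees $\mu(\nu)$, where $\mu$ runs over the weights. For $\mu\neq\varpi$, the difference $\varpi-\mu$ is $\alpha$ plus a sum of simple roots. Since $\varpi(H_B(\gamma x))$ is the degree of a line subbundle, we get
\[\varpi(H_B(\gamma x))\leq\varpi(\nu)+\max(0,c'-\alpha(\nu)),\]
with $c'$ independent of $x$ and $Y$. If $\alpha(\nu)\geq c'$, the right side is at most $\varpi(Y)$. Otherwise it is at most $\varpi(\nu)+c+c'$, while \eqref{obtuse} gives $\varpi(Y-\nu)\geq\frac n2(\alpha(Y)-c')\geq c+c'$.
\end{proof}

\begin{lemm}\label{slice}
Fix finitely many $M$-bundles and let $Y$ be sufficiently regular. Let $\mathcal{E}$ be the twist of one of them by an $A_M$-bundle, and let $d$ be its degree. Then the induced $G$-bundle lies in $\mathcal{B}_Y$ if and only if $d\in\Pi_M(Y)$.
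\end{lemm}
\begin{proof}
Necessity follows from the definition of $\mathcal{B}_Y$, applied to representatives of $W$. Suppose that $d\in\Pi_M(Y)$. After conjugating by $W$, we may assume that $M$ is standard and $d$ is dominant. Represent $\mathcal{E}$ by $am$, with $a\in A_M(\AAA)$ and $m$ in a fixed finite set. Then $H_B(am)=d+\nu'$, where $\nu'$ lies in a fixed finite subset of the span of the coroots of $M$. So $am$ is $c$-reduced for a fixed $c$.

Now $Y-d$ is a non-negative combination of simple coroots. If $\alpha\in\Delta$ is not a root of $M$, then $\varpi_\alpha(\nu')=0$. If it is a root of $M$, then as in \eqref{obtuse} we have $2\varpi_\alpha(Y-d)\geq\alpha(Y)\geq2\varpi_\alpha(\nu')$. Lemma \ref{reduced} applies.
\end{proof}

Write $f_P$ for the constant term of $f$ along $P$, and $P_\alpha$ for the standard maximal parabolic subgroup attached to $\alpha\in\Delta$.

\begin{lemm}\label{support}
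Let $Y$ be sufficiently regular. Let $f$ be a function on $G(F)\backslash G(\AAA)$ invariant under the kernel of $K\to G_S(k)$. Then $f$ is supported in $\mathcal{B}_Y$ if and only if, for every $\alpha\in\Delta$, we have $f_{P_\alpha}(x)=0$ whenever $\varpi_\alpha(H_B(x)-Y)>0$.
\end{lemm}
\begin{proof}
If $\varpi_\alpha(H_B(x)-Y)>0$, then $N_{P_\alpha}(\AAA)x$ does not meet $\mathcal{B}_Y$. This gives necessity.

Conversely, let $x\notin\mathcal{B}_Y$ be $c$-reduced, and write $H_B(x)-Y=\sum y_\alpha\alpha^\vee$. By Lemma \ref{reduced}, the vector $y_+=\sum_{y_\alpha>0}y_\alpha\alpha^\vee$ is non-zero. For an invariant inner product we have $(H_B(x)-Y,y_+)\geq(y_+,y_+)>0$. Hence some $\alpha$ satisfies both $y_\alpha>0$ and $\alpha(H_B(x))>\alpha(Y)$. By \cite[I.2.7]{MW}, the second inequality implies $f(x)=f_{P_\alpha}(x)$. This vanishes by the first.
\end{proof}

\subsection{Polynomial parts}\label{polpart}
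A \emph{quasi-polynomial} on $\ago$ is a polynomial whose coefficients are bounded measurable functions, periodic under a subgroup of finite index of $X_*(T)$. On each coset of that subgroup it is an ordinary polynomial. So its coefficients are determined by its values at sufficiently regular points. Its \emph{polynomial part} is obtained by replacing each coefficient by its mean value. This operation commutes with translations.

\begin{lemm}\label{lattice}
Let $n$ be a periodic function on a translate of $\Lambda_M$ in $\ago_M$, with mean value $\bar n$. For regular dominant $Y$, the sum $\sum_{d\in\Pi_M(Y)}n(d)$ is a quasi-polynomial with polynomial part $\bar n\,\vv_M(Y)$.
\end{lemm}
\begin{proof}
Choose generators $\beta_{P,i}$ of the edges of $\cgo_P$ that are periods of $n$, and put $\square_P=\sum_i[0,1)\beta_{P,i}$. For a generic linear form $\xi$ on $\ago_M$, Brion's formula \cite{Br} reads
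\[\sum_{d\in\Pi_M(Y)}n(d)e^{\xi(d)}=\sum_{P\in\mathcal{P}(M)}e^{\xi(Y_P)}\,\frac{\sum_{d\in Y_P-\square_P}n(d)e^{\xi(d-Y_P)}}{\prod_i(1-e^{-\xi(\beta_{P,i})})}.\]
This needs only the edge directions to be rational, and not the vertices. Replace $\xi$ by $z\xi$ and take the constant term at $z=0$. The numerators are periodic in $Y$, so the result is a quasi-polynomial.

The mean value of the numerator indexed by $P$ is $\bar n\int_{-\square_P}e^{\xi}$. Substituting these means turns the right side into $\bar n\sum_P\int_{Y_P-\cgo_P}e^\xi$, where each integral is continued meromorphically in $\xi$. This equals $\bar n\int_{\Pi_M(Y)}e^\xi$, by Brion's formula for integrals. Its constant term is $\bar n\,\vv_M(Y)$.
\end{proof}

\section{The Hitchin moduli stacks}\label{geom}
In this section $p$ is very good for $G$ and $\theta$ is arbitrary. Put $\epsilon=\epsilon(G_S)\epsilon(\mathbb{T})$.

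\subsection{Green functions and Fourier transforms}
We use two standard consequences of the hypothesis on $p$; see \cite[Chapter 2]{Le}, \cite[3.14]{St} and \cite[\S2.2]{Yu}.
\begin{enumerate}
\item[$\bullet$] There is a $G$-equivariant $k$-isomorphism $l$ from the unipotent variety to the nilpotent variety.
\item[$\bullet$] Let $L$ be a Levi subgroup of $G_{\bar k}$ and let $\sigma\in\mathfrak{l}$ be semisimple. Its centralizer $L_\sigma$ is a connected Levi subgroup with smooth centre. In particular $\sigma$ lies in the Lie algebra of the connected centre of $L_\sigma$.
\end{enumerate}

Let $H$ be a connected reductive $k$-group. Let $\mathcal{T}$ be an $H(k)$-conjugacy class of $k$-embeddings $\tau$ of $\mathbb{T}$ as a maximal torus of $H$. Write $Q_\tau$ for the Green functions of the torus $\tau(\mathbb{T})$. For a Jordan decomposition $su$ in $H(k)$, the character formula \cite[4.2]{DL} says that
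\begin{equation}\label{DLformula}
R_{\mathbb{T}}^H\theta(su)=\sum_{\tau\in\mathcal{T},\ s\in\tau(\mathbb{T})}\theta(\tau^{-1}s)\,\frac{|\mathbb{T}(k)|}{|H_s^0(k)|}\,Q_\tau^{H_s^0}(u).
\end{equation}

Now suppose that $H$ is the connected centralizer of a semisimple element in a twisted Levi subgroup of $G_S$. For a function $f$ on $\ttt(k)$ and a Jordan decomposition $\sigma+n$ in $\mathfrak{h}(k)$, put
\begin{equation}\label{Lieformula}
R_{\mathcal{T}}f(\sigma+n)=\sum_{\tau\in\mathcal{T},\ \sigma\in\tau(\ttt)}f(\tau^{-1}\sigma)\,\frac{|\mathbb{T}(k)|}{|H_\sigma^0(k)|}\,Q_\tau^{H_\sigma^0}(l^{-1}n).
\end{equation}
Fix a non-trivial additive character $\psi$ of $k$. On $\mathfrak{h}(k)$ and on $\ttt(k)$ we use the Fourier transform $\hat f(x)=\sum_yf(y)\psi\langle x,y\rangle$. We need Springer's hypothesis in the form
\begin{equation}\label{Springer}
\widehat{R_{\mathcal{T}}f}=\epsilon(H)\epsilon(\mathbb{T})\,q^{\frac12(\dim H-\dim\mathbb{T})}\,R_{\mathcal{T}}\hat f .
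\end{equation}
This is due to Springer and Kazhdan \cite{Ka} for large $p$, and to Letellier \cite[\S6.2, \S7.3]{Le} for the primes that he calls acceptable. The comparison of Green functions on which it rests holds for every $q$ by \cite{Lu} and \cite[Theorem 5.5]{Sh}. Our $p$ is acceptable for $H$. Indeed, the extended Dynkin diagrams show that $H_{\bar k}$ is a Levi subgroup of a semisimple group for which $p$ is very good.

\subsection{Bundles with a torus action}
Let $Z\in\mathcal{Z}$. The conjugacy class of the embedding $Z\to G$ is $G/L_Z$. So an $L_Z$-bundle is the same as a pair $(E,\iota)$, where $E$ is a $G$-bundle and $\iota$ is an action of $Z$ on $E$ that lies in this class on every geometric fibre. Put
\[\Theta(E,\iota)=\epsilon\sum_{a\in\Aut(E,\iota)}R_{\mathbb{T}}^{L_{Z,S}}\theta\,(a|_S).\]
For the trivial flat this is $|\Aut(E)|\dim\rho^{\Aut(E)}$.

Write $\iota'\geq\iota$ if $(E,\iota')$ is an $L_{Z'}$-bundle for some $Z'\in\mathcal{Z}$ containing $Z$, and $\iota'|_Z=\iota$. For each $Z'$, these $\iota'$ are the sections of a scheme that is affine of finite type over $X$. Hence they are finite in number. Define $\Theta^\circ$ recursively by
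\begin{equation}\label{recursion}
\Theta(E,\iota)=\sum_{\iota'\geq\iota}\Theta^\circ(E,\iota').
\end{equation}
Explicitly,
\begin{equation}\label{chains}
\Theta^\circ(E,\iota)=\sum_{Z=Z_0\subsetneq\dots\subsetneq Z_i}(-1)^i\sum_{\iota'}\Theta(E,\iota'),
\end{equation}
where the chains lie in $\mathcal{Z}$ and $\iota'\geq\iota$ runs over the actions of $Z_i$.

Let $G_{S,E}$ be the $k$-group of automorphisms of $E|_S$. A \emph{frame} of $(E,\iota)$ is a homomorphism $\tau:\mathbb{T}\to G_{S,E}$ that agrees with $\iota$ on $Z$ and becomes the inclusion $\mathbb{T}\subseteq G_S$ in some trivialization of $E|_S$. By Lang's theorem, the frames form a single orbit under the $k$-points of the centralizer of $\iota(Z)$.

A \emph{marking} of $(E,\iota)$ is a pair $(\tau,s)$. Here $\tau$ is a frame, and $s\in\Aut(E,\iota)$ has order prime to $p$ and satisfies $s|_S=\tau(\bar s)$ for some $\bar s\in\mathbb{T}(k)$. Let $H(\iota,s)$ be the neutral component of the centralizer of $\iota(Z)$ and $s|_S$ in $G_{S,E}$. It is isomorphic to $H_{\bar s}$.

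\subsection{Counting Higgs fields}

\begin{prop}\label{fourier}
Suppose that $t\in\ttt(k)$ satisfies conditions {\rm(i)} and {\rm(ii)} for $Z$. Then every $L_Z$-bundle $(E,\iota)$ satisfies
\begin{equation}\label{weighted}
\Theta^\circ(E,\iota)=\sum_{s,\mathcal{T}}\mathrm{w}_Z(\bar s)\sum_{\varphi}R_{\mathcal{T}}\mathbf{1}_t(\res\varphi).
\end{equation}
Here $s$ runs over the automorphisms of $(E,\iota)$ of order prime to $p$, and $\mathcal{T}$ over the $H(\iota,s)(k)$-orbits of frames $\tau$ such that $(\tau,s)$ is a marking. The last sum is over the sections of $\mathrm{ad}(E)\otimes\omega_X(S)$ fixed by $\iota(Z)$ and $s$.

If $t$ is $Z$-generic, then \eqref{weighted} is the sum of $\mathrm{w}_Z(\bar s)$ over the pairs $(\varphi,s)$, where $\varphi$ is a Higgs field on the $L_Z$-bundle with residue conjugate to $t$, and $s$ is an automorphism fixing $\varphi$.
\end{prop}

\begin{proof}
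\emph{Step 1: the group side.} For a marking $(\tau,s)$ of $(E,\iota)$ put
\[U(\iota,\tau,s)=\frac{|\mathbb{T}(k)|}{|H(\iota,s)(k)|}\sum_uQ_\tau^{H(\iota,s)}(u|_S),\]
where $u$ runs over the unipotent automorphisms of $(E,\iota)$ commuting with $s$. We apply the Jordan decomposition in the finite group $\Aut(E,\iota)$ and then \eqref{DLformula}. This gives
\[\Theta(E,\iota)=\epsilon\sum_{(\tau,s)}\theta(\bar s)\,U(\iota,\tau,s).\]
Define $U^\circ$ recursively by $U(\iota,\tau,s)=\sum_{\iota'}U^\circ(\iota',\tau,s)$, where the sum is over the $\iota'\geq\iota$ for which $(\tau,s)$ is a marking of $(E,\iota')$. Since \eqref{recursion} has a unique solution,
\begin{equation}\label{Ucirc}
\Theta^\circ(E,\iota)=\epsilon\sum_{(\tau,s)}\theta(\bar s)\,U^\circ(\iota,\tau,s).
\end{equation}

\emph{Step 2: the Lie algebra side.} Fix $s$ and $\mathcal{T}$, and put $H=H(\iota,s)$. Let $\mathcal{V}\subseteq\mathrm{ad}(E)$ be the subbundle fixed by $\iota(Z)$ and $s$. Its sections over $S$ form $\mathfrak{h}(k)$. We claim that
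\begin{equation}\label{claim}
\sum_{x\in H^0(X,\mathcal{V})}R_{\mathcal{T}}\hat{\mathbf{1}}_t(x|_S)=q^{\dim Z}\sum_{\tau\in\mathcal{T}}U^\circ(\iota,\tau,s).
\end{equation}

The space $H^0(X,\mathcal{V})$ is a finite-dimensional restricted Lie algebra over $k$. So each $x$ has a Jordan decomposition $\sigma+n$ in it, and this induces the Jordan decomposition on every fibre. The invariants of $\sigma$ are constant on $X$. Hence $\sigma$ takes its values in a single semisimple orbit of $L_Z$, which has a $k$-point $\sigma_0$ by Lang's theorem. As $X$ is reduced, $\sigma$ defines a reduction of $(E,\iota)$ to the twisted Levi subgroup $(L_Z)_{\sigma_0}$. The connected centre of that subgroup therefore acts on $E$. This action commutes with $s$, because $s$ preserves the reduction.

Suppose that $\tau\in\mathcal{T}$ and $\sigma|_S\in\tau(\ttt)$. Then $\tau$ identifies this connected centre with a flat containing $Z$. We obtain an action $\iota_\sigma\geq\iota$ for which $(\tau,s)$ is a marking, and $H(\iota_\sigma,s)=H_\sigma^0$. The isomorphism $l$ matches the nilpotent $n\in H^0(X,\mathcal{V})$ commuting with $\sigma$ with the unipotent automorphisms of $(E,\iota_\sigma)$ commuting with $s$. By \eqref{Lieformula}, the left side of \eqref{claim} is therefore
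\[\sum_{\tau\in\mathcal{T}}\ \sum_{\sigma:\ \sigma|_S\in\tau(\ttt)}\psi\langle t,\tau^{-1}(\sigma|_S)\rangle\;U(\iota_\sigma,\tau,s).\]

Let $\iota'\geq\iota$ be an action of a flat $Z'$ for which $(\tau,s)$ is a marking. Then $\iota'\geq\iota_\sigma$ if and only if $\sigma\in\iota'(\zzz'(k))$. Indeed, $\sigma$ lies in the Lie algebra of the image of $\iota_\sigma$. Conversely, if $\sigma\in\iota'(\zzz')$, then the centralizer of $\iota'$ is contained in that of $\iota_\sigma$, and their centres satisfy the opposite inclusion. Expanding $U$ in terms of $U^\circ$, the last sum becomes
\[\sum_{\tau\in\mathcal{T}}\sum_{\iota'}U^\circ(\iota',\tau,s)\sum_{z\in\zzz'(k)}\psi\langle t,z\rangle .\]
By (i) and (ii), the inner sum is $q^{\dim Z}$ if $Z'=Z$ and is zero otherwise. This proves \eqref{claim}.

\emph{Step 3: duality.} The form $\langle\ ,\ \rangle$ makes $\mathcal{V}$ self-dual. Its rank is $h=\dim H/\deg S$. Serre duality gives an exact sequence
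\[0\to H^0(\mathcal{V}\otimes\omega_X)\to H^0(\mathcal{V}\otimes\omega_X(S))\xrightarrow{\ \res\ }\mathfrak{h}(k)\to H^0(\mathcal{V})^*,\]
and Riemann--Roch gives $\dim H^0(\mathcal{V}\otimes\omega_X)-\dim H^0(\mathcal{V})=(g-1)h$. Hence every function $\Phi$ on $\mathfrak{h}(k)$ satisfies
\[\sum_\varphi\Phi(\res\varphi)=q^{(g-1)h}\sum_{x\in H^0(X,\mathcal{V})}\hat\Phi(x|_S).\]
Take $\Phi=R_{\mathcal{T}}\mathbf{1}_t$ and apply \eqref{Springer} and \eqref{claim}. Since $N(\bar s)=(g-1)h+\frac12(h-r)\deg S+\dim Z$, we find
\[\sum_\varphi R_{\mathcal{T}}\mathbf{1}_t(\res\varphi)=\epsilon(H)\epsilon(\mathbb{T})\,q^{N(\bar s)}\sum_{\tau\in\mathcal{T}}U^\circ(\iota,\tau,s).\]
Together with \eqref{Ucirc}, this is \eqref{weighted}.

Finally assume (iii). The centralizer of $t$ in $L_{Z,S}$ is then $\mathbb{T}$. So a frame $\tau$ is determined by $\tau(t)$, and $R_{\mathcal{T}}\mathbf{1}_t$ is the characteristic function of $\{\tau(t)\mid\tau\in\mathcal{T}\}$. A Higgs field with residue conjugate to $t$ is generically regular semisimple. Its automorphisms thus lie generically in a torus and have order prime to $p$. The last assertion follows.
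\end{proof}

\subsection{Boundedness and small fields}

\begin{lemm}\label{exist}
Suppose that $q$ exceeds the number of flats plus the number of roots of $G_S$. Then some $t\in\ttt(k)$ satisfies {\rm(i)} and {\rm(ii)}. If $p\neq2$ or $\deg S\geq2$, it can be chosen $Z$-generic.
\end{lemm}
\begin{proof}
A proper $\bar k$-subspace of $\zzz^\perp_{\bar k}$ contains at most a fraction $1/q$ of $\zzz^\perp(k)$. Each flat $Z'\supsetneq Z$ cuts out such a subspace. So does a root $\alpha$ of $L_{Z,S}$, unless its coroot vector $h_\alpha$ lies in $\zzz$. This cannot happen if $\deg S\geq2$, since $\zzz$ projects injectively to each factor. Nor can it happen if $p\neq2$, since $\alpha(h_\alpha)=2$ and $\alpha(\zzz)=0$.
\end{proof}

\begin{lemm}\label{bounded}
For each $d\in\Lambda_Z$ there is an open substack $\mathcal{U}_d$ of finite type in the stack of $L_Z$-bundles of degree $d$, with the following property. Let $t\in\ttt(\bar k)$ satisfy {\rm(ii)}. Suppose that an $L_Z$-bundle of degree $d$ over $X_{\bar k}$ carries a Higgs field $\varphi$, with simple poles along $S$, whose residue has semisimple part conjugate to $t$. Then the bundle lies in $\mathcal{U}_d$.
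\end{lemm}
\begin{proof}
We work over $\bar k$ and write $L=L_Z$. First, $\varphi$ preserves no reduction to a proper parabolic subgroup $P\subset L$. Suppose that it does. Let $L'$ be a Levi factor of $P$, with connected centre $A'$. For $z\in\mathrm{Lie}(A')$, the linear form $\langle z,\cdot\rangle$ on $\mathfrak{p}$ is $P$-invariant and kills nilpotent elements. Thus $\langle z,\varphi\rangle$ is a differential form with simple poles along $S$.

At each $x\in S(\bar k)$, trivialize the $P$-bundle so that the semisimple part of the residue lies in $\mathfrak{l}'$. It then equals $\Ad(g_x)t_x$ for some $g_x\in L(\bar k)$ that carries the $x$-factor of $\mathbb{T}$ into $L'$. The torus $Z'=\{(g_x^{-1}ag_x)_x\mid a\in A'\}$ is a flat strictly containing $Z$. By the residue theorem $t$ is orthogonal to $\zzz'$. This contradicts (ii).

By \cite{Ha1}, the bundle has a Borel reduction in which all simple roots have degree at least $-c$, with $c$ depending only on $X_{\bar k}$ and $L$. Suppose that some simple root has very large degree, and let $P$ be the corresponding maximal parabolic subgroup. Then all roots of its unipotent radical have degree greater than $D$. The image of $\varphi$ in $(\mathfrak{l}/\mathfrak{p})\otimes\omega_X(S)$ must vanish, which we have just excluded. So the degrees of the simple roots are bounded. For fixed $d$ this leaves finitely many degrees of Borel reductions, and each of them gives a stack of finite type.
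\end{proof}

Put $k_n=\mathbb{F}_{q^n}$. Everything above applies over $k_n$, to the base changes of $X$, $S$, $\mathbb{T}$ and $Z$, and to $\theta$ composed with the norm. We indicate this by a superscript $(n)$.

An \emph{exponential sum} is a sequence $n\mapsto\sum_ic_i\alpha_i^n$, $n\geq1$, with finitely many $\alpha_i\in\mathbb{C}^\times$. Call a sequence \emph{admissible} if it is the quotient of an exponential sum by a nowhere vanishing exponential sum. An admissible sequence is determined by its values for $n\gg0$.

\begin{prop}\label{hprop}
In degree $d$, the function $\Theta^\circ$ vanishes outside $\mathcal{U}_d$. For every $q$ we may therefore define
\begin{equation}\label{hdef}
\hh_Z^d(\theta)=\sum_{(E,\iota)\text{ of degree }d}\frac{\Theta^\circ(E,\iota)}{|\Aut(E,\iota)|}.
\end{equation}
This number has the following properties.
\begin{enumerate}
\item It is given by \eqref{hitchin} for every $Z$-generic $t$.
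\item The sequence $n\mapsto\hh_Z^d(\theta)^{(n)}$ is admissible.
\item It depends only on $d$ modulo $X_*(A_Z)$.
\item It vanishes unless $\theta$ is trivial on $Z(k)$ and on $Z_G(k)$.
\end{enumerate}
\end{prop}
\begin{proof}
By \cite{Lu} and \cite[Theorem 5.5]{Sh}, the Deligne--Lusztig characters attached to $\theta$ over all the fields $k_n$ are the trace functions of one conjugation-equivariant complex. The chains of flats in \eqref{chains} are the rational points of a finite \'etale $k$-scheme. Consider the stack $\mathcal{Y}$ classifying a chain $Z=Z_0\subsetneq\dots\subsetneq Z_i$, an $L_{Z_i}$-bundle, and an automorphism of that bundle. The morphism $\mathcal{Y}\to\Bun_{L_Z}$ is representable and of finite type. By \eqref{chains}, up to the periodic sign $\epsilon^{(n)}$, the function $\Theta^{\circ(n)}$ is obtained by summing the trace function of a fixed complex on $\mathcal{Y}$ over the $k_n$-points of the fibres.

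Fix $(E,\iota)$ over $k$. By the Grothendieck trace formula, $n\mapsto\Theta^{\circ(n)}(E,\iota)$ is an exponential sum. Suppose that $(E,\iota)$ has degree $d$ and lies outside $\mathcal{U}_d$. Then this sequence vanishes for $n\gg0$, by \eqref{weighted} and Lemmas \ref{exist} and \ref{bounded}. Hence it vanishes for $n=1$.

The inverse image of $\mathcal{U}_d$ in $\mathcal{Y}$ is of finite type with affine stabilizers. It is therefore stratified by quotients of schemes by general linear groups, and the trace formula gives (2). Assertion (1) follows from Proposition \ref{fourier}.

Twisting an $L_Z$-bundle by an $A_Z$-bundle changes neither its group scheme of automorphisms nor its frames. So it does not change $\Theta^\circ$, which gives (3). Finally, for $Z'\supseteq Z$ the groups $Z(k)$ and $Z_G(k)$ act on every $L_{Z'}$-bundle by central automorphisms. Translation by such an element $z$ multiplies $R_{\mathbb{T}}^{L_{Z',S}}\theta$ by $\theta(z)$. With \eqref{chains}, this gives (4).
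\end{proof}

\subsection{The geometric expansion}

\begin{theorem}\label{geometric}
For sufficiently regular $Y$ we have
\[J(Y)=\sum_{Z\in\mathcal{Z}}\ \sum_{d\in\Lambda_Z\cap\Pi_{M_Z}(Y)}\hh_Z^d(\theta).\]
Consequently $J$ is a quasi-polynomial, and $J^{\pol}(Y)=\sum_Z\vv_{M_Z}(Y)\,\hh_Z(\theta)$.
\end{theorem}
\begin{proof}
By \eqref{recursion} for the trivial flat,
\[J(Y)=\sum_{E\in\mathcal{B}_Y}\frac1{|\Aut(E)|}\sum_{\iota}\Theta^\circ(E,\iota)=\sum_{Z\in\mathcal{Z}}\ \sum_{(E,\iota):\ E\in\mathcal{B}_Y}\frac{\Theta^\circ(E,\iota)}{|\Aut(E,\iota)|}.\]
The last sum is over isomorphism classes of $L_Z$-bundles. By Proposition \ref{hprop} and its proof, those with $\Theta^\circ\neq0$ are finite in number up to twists by $A_Z$-bundles. Also, $A_Z$ is the connected centre of $M_Z$. So Lemma \ref{slice} allows us to replace the condition $E\in\mathcal{B}_Y$ by $d\in\Pi_{M_Z}(Y)$. Lemma \ref{lattice} gives the polynomial part.
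\end{proof}

\section{Depth zero types and $L$-functions}\label{types}
In this section and the next, $p$ is arbitrary unless stated otherwise, and every $\theta_v$ is in general position. We fix a prime $\ell\neq p$ and an isomorphism $\overline{\mathbb{Q}}_\ell\cong\mathbb{C}$. Put $q_v=|\kappa_v|$.

\subsection{Types for Levi subgroups}
For $v\in S$, let $\mathcal{J}_v(M)$ be the set of $M(\kappa_v)$-conjugacy classes of embeddings $j:T_v\to M_{\kappa_v}$ that are $G(\kappa_v)$-conjugate to the inclusion of $T_v$ in $G$. Each $j$ gives an irreducible representation $\rho_j=\pm R_{j(T_v)}^M(\theta_v\circ j^{-1})$ of $M(\kappa_v)$. Transitivity \cite[8.2]{DL} and the Mackey formula \cite[Theorem 7]{DL2} give, for $P\in\mathcal{P}(M)$,
\begin{equation}\label{mackey}
\Ind_{P(\kappa_v)}^{G(\kappa_v)}\rho_j\cong\rho_v,\qquad(\rho_v)_{N_P(\kappa_v)}\cong\bigoplus_{j\in\mathcal{J}_v(M)}\rho_j .
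\end{equation}
The $\rho_j$ are pairwise non-isomorphic, because $\rho_v$ is irreducible.

Identify $j(T_v)$ with $T$ over $\bar k$ by an element of $M(\bar k)$. As in \cite[\S5]{DL}, the character $\theta_v$ then corresponds to an element $s=s_j$ of the dual torus $\hat T$, of finite order prime to $p$. Its $W_M$-orbit determines the geometric conjugacy class of $(j(T_v),\theta_v\circ j^{-1})$ in $M$. By \cite[5.18]{DL}, $s$ is regular in $\hat G$. Let $W_s$ be its stabilizer in $W$.

\begin{lemm}\label{lang}
Let $y\in W$ satisfy $y(s)=s^{q_v}$. If a coset in $W_s$ of a subgroup of $W_s$ is stable under conjugation by $y$, then it contains $1$.
\end{lemm}
\begin{proof}
The Frobenius of $j(T_v)$ acts on $W$ as conjugation by $y_0^{\pm1}$, for an element $y_0$ with $y_0(s)=s^{q_v}$. General position says that $y_0$ commutes with no non-trivial element of $W_s$. So the map $w\mapsto w^{-1}y_0wy_0^{-1}$ is injective, and hence bijective on each $y_0$-stable subgroup of $W_s$. In particular $y\in W_sy_0$ is $W_s$-conjugate to $y_0$, and we may assume $y=y_0$. The same bijectivity shows that a stable coset contains a fixed point. That point must be $1$.
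\end{proof}

\subsection{Langlands parameters}
We use the following results.

\begin{theorem}[V.~Lafforgue, Genestier--Lafforgue, Eteve]\label{parameters}
Let $M$ be a split connected reductive group over $k$.
\begin{enumerate}
\item {\rm\cite{GL}} Every irreducible smooth representation $\sigma_v$ of $M(F_v)$ has a semisimple parameter $W_{F_v}\to\hat M(\overline{\mathbb{Q}}_\ell)$, well defined up to conjugacy. For unramified $\sigma_v$ it is the Satake parameter.
\item {\rm\cite{VL,GL}} Let $\sigma$ be a cuspidal automorphic representation of $M(\AAA)$, unramified outside $S$, with central character of finite order. There is a continuous semisimple homomorphism $\phi:\pi_1(X-S)\to\hat M(\overline{\mathbb{Q}}_\ell)$ such that, at every place $v$, the semisimplification of $\phi|_{W_{F_v}}$ is the parameter of $\sigma_v$.
\item {\rm\cite[Theorem 2.3.9]{Et}} Suppose that $\sigma_v$ contains the inflation to $M(\ooo_v)$ of an irreducible constituent of $R_{T'}^M\theta'$. Then its parameter is tame. It sends a fixed generator of tame inertia into the semisimple class attached by Deligne and Lusztig to $(T',\theta')$.
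\end{enumerate}
\end{theorem}

Changing the normalizations in (3) replaces $s_j$ by another generator of the cyclic group that it generates. This does not affect what follows.

\begin{lemm}\label{disjoint}
An irreducible smooth representation of $M(F_v)$ contains $\rho_j$ for at most one $j\in\mathcal{J}_v(M)$.
\end{lemm}
\begin{proof}
Suppose that it contains $\rho_j$ and $\rho_{j'}$, where $j'=\Ad(x)j$ with $x\in G(\kappa_v)$. By Theorem \ref{parameters}(3), the two pairs are geometrically conjugate in $M$. So there is an $m\in M(\bar k)$ such that $m^{-1}x$ normalizes $j(T_v)$ and has its Weyl class in $W_s$. The classes obtained in this way form a Frobenius-stable coset of $W_s\cap W_M$. By Lemma \ref{lang} this coset contains $1$. Hence $x\in M(\kappa_v)$.
\end{proof}

For absolutely regular characters, the next statement is proved in \cite[\S5.2]{Yu}.

\begin{coro}\label{multone}
Every irreducible smooth representation $\pi_v$ of $G(F_v)$ satisfies $\dim\Hom_{G(\ooo_v)}(\rho_v,\pi_v)\leq1$.
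\end{coro}
\begin{proof}
Choose $M$ and $j$ such that $j(T_v)$ is elliptic in $M$. Then $\rho_j$ is cuspidal \cite[8.3]{DL}. Suppose that $\pi_v$ contains $\rho_v$. By \cite[6.6, 6.11]{MP}, $\pi_v$ is a subquotient of $\Ind_P^G\sigma_v$, where $\sigma_v$ is irreducible and compactly induced from an extension of $\rho_j$ to $A_M(F_v)M(\ooo_v)$. By Frobenius reciprocity $\sigma_v$ contains $\rho_j$ exactly once. By \eqref{mackey} and Lemma \ref{disjoint}, $\Ind_P^G\sigma_v$ contains $\rho_v$ exactly once.
\end{proof}

\subsection{Purity}
Put $\mathcal{J}(M)=\prod_{v\in S}\mathcal{J}_v(M)$. For $j\in\mathcal{J}(M)$, let $\rho_j=\bigotimes_v\rho_{j_v}$, regarded as a representation of $M(\ooo)$.

\begin{prop}\label{pure}
Let $\sigma$ be a cuspidal automorphic representation of $M(\AAA)$ that contains $\rho_j$ and has central character of finite order. Let $\phi$ be as in Theorem \ref{parameters}. For every representation $V$ of $\hat M$, the local system $V\circ\phi$ is tame and pure of weight $0$. Its local monodromy at $v\in S$ is generated by a conjugate of $s_{j_v}$.
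\end{prop}
\begin{proof}
Let $v\in S$ and $s=s_{j_v}$. By Theorem \ref{parameters}, the image of wild inertia is unipotent. It is also finite, and hence trivial. After conjugation, the image of the tame generator has semisimple part $s$. As $s$ is regular, this image equals $s$. The image of a Frobenius lift conjugates $s$ to $s^{q_v}$. So it normalizes $\hat T$, and its class $y\in W_M$ satisfies $y(s)=s^{q_v}$.

Each irreducible local system on $X-S$ is pure of some real weight, with respect to our isomorphism $\overline{\mathbb{Q}}_\ell\cong\mathbb{C}$. This follows from \cite[Th\'eor\`eme VII.6]{LL} and \cite[1.3.4]{De1}. The weights define a tensor grading on the representations of the Zariski closure of the image of $\phi$, which is reductive. Such a grading comes from a central torus. This torus commutes with $s$, so it lies in $\hat T$. We obtain an element $\nu\in X_*(\hat T)\otimes\mathbb{R}$, fixed by $y$, whose $a$-eigenspace on any $V$ is the weight $a$ part $V_a$.

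The representation $\sigma$ is unitary. So at each place $u\notin S$, the multiset of Frobenius eigenvalues on $V$ is stable under $z\mapsto1/\bar z$. For $z$ of weight $a$ we have $1/\bar z=q_u^{-a}z$. By Chebotarev's theorem, $V_{-a}$ is a twist of $V_a$ by a character of $\mathrm{Gal}(\bar k|k)$. In particular $s$ has the same trace on $V_a$ and on $V_{-a}$.

It follows that $s\exp(\nu)$ and $s\exp(-\nu)$ have the same trace on every $V$. Hence they are $W_M$-conjugate in $\hat T(\mathbb{C})$. By uniqueness of the polar decomposition, the set $\{w\in W_s\mid w\nu=-\nu\}$ is non-empty. It is a coset stable under conjugation by $y$, so it contains $1$ by Lemma \ref{lang}. Thus $\nu=0$.
\end{proof}

For $\beta\in\Sigma_P$, let $\hat{\mathfrak{g}}_\beta$ be the sum of the root spaces of $\hat{\mathfrak{g}}$ indexed by the coroots with image $\beta$. It is a representation of $\hat M$ of dimension $m_\beta$, and its dual is $\hat{\mathfrak{g}}_{-\beta}$.

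\begin{coro}\label{Lfunction}
In the situation of Proposition \ref{pure}, the $L$-functions of $\hat{\mathfrak{g}}_{\beta}\circ\phi$ and $\hat{\mathfrak{g}}_{-\beta}\circ\phi$ on $X-S$ have the form
\[\prod_{i=1}^{Dm_\beta}(1-\gamma_iu)\qquad\text{and}\qquad\prod_{i=1}^{Dm_\beta}(1-q\gamma_i^{-1}u),\qquad\text{with }|\gamma_i|=q^{1/2}.\]
\end{coro}
\begin{proof}
Each $s_{j_v}$ is regular in $\hat G$, so it has no eigenvalue $1$ on $\hat{\mathfrak{g}}_{\pm\beta}$. As $S\neq\emptyset$, the compactly supported cohomology and the ordinary cohomology agree and are concentrated in degree $1$. Their dimension is $Dm_\beta$, by tameness and the Grothendieck--Ogg--Shafarevich formula. They are pure of weight $1$ by \cite[3.2.3]{De1}. Poincar\'e duality relates $\beta$ to $-\beta$.
\end{proof}

\section{Sum of multiplicities}\label{sum}

\subsection{Pseudo-Eisenstein series}
A function $f:G(\AAA)\to\rho^*$ is \emph{of type $\rho$} if $f(x\kappa)=f(x)\circ\rho(\kappa)$ for all $\kappa\in K$. Let $\mathcal{C}$ be the space of compactly supported functions of type $\rho$ on $G(F)\backslash G(\AAA)$. Then $J(Y)$ is the dimension of the subspace of functions supported in $\mathcal{B}_Y$.

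For $j\in\mathcal{J}(M)$, let $C_{M,j}$ be the space of compactly supported cuspidal functions of type $\rho_j$ on $M(F)\backslash M(\AAA)$. It is graded by the degree:
\[C_{M,j}=\bigoplus_{d\in\Lambda_M}C_{M,j}^d .\]
By \cite{Ha2}, each $C_{M,j}^d$ is finite-dimensional, and every cuspidal function of type $\rho_j$ has compact support in each degree. Translation by $A_M(\AAA)$ shows that $\dim C_{M,j}^d$ is periodic in $d$. Let $n_{M,j}$ be its mean value. For $M=G$ there is a single $j$, and Corollary \ref{multone} gives
\begin{equation}\label{nG}
n_{G,j}=\sum_{\pi:\ \pi_\rho\neq0}m_\pi .
\end{equation}

Let $P\in\mathcal{P}(M)$, with modulus character $\delta_P$, and let $f$ be of type $\rho$. By \eqref{mackey}, the function $m\mapsto\delta_P(m)^{-1/2}f_P(m)$ is a family of functions of the types $\rho_j$, $j\in\mathcal{J}(M)$. This family determines $f_P$. Projecting its $j$-component orthogonally to the cusp forms, in each degree, we obtain
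\[\CT_{P,j}f\in\prod_{d}C_{M,j}^d .\]
The same definition applies, for $P\subseteq Q$, to a function $f$ of type $\rho$ on $Q(F)N_Q(\AAA)\backslash G(\AAA)$. We have Langlands' criterion:
\begin{equation}\label{criterion}
\text{if $\CT_{P,j}f=0$ for all $P\subseteq Q$ and all $j$, then $f=0$.}
\end{equation}
Indeed, by induction on $P$, each $f_P$ is cuspidal. So it equals its cuspidal projection, which is zero.

For computations with a fixed pair $(M,j)$ we use another model. Choose $P_0\in\mathcal{P}(M)$, and let $K_0\subseteq K$ be the inverse image of $P_{0,S}(k)$. By \eqref{mackey} and Frobenius reciprocity, functions of type $\rho$ are the same as $\rho_j^*$-valued functions of type $\rho_j$ under $K_0$. For $\phi\in C_{M,j}$ and $P\in\mathcal{P}(M)$, let $\phi_P$ be the function supported on $P(\AAA)K_0$ given by
\[\phi_P(nm\kappa)=\delta_P(m)^{1/2}\,\phi(m)\circ\rho_j(\kappa),\]
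and put
\[\Eis_P\phi(x)=\sum_{\gamma\in P(F)\backslash G(F)}\phi_P(\gamma x).\]
Then $\Eis_P\phi\in\mathcal{C}$. Since $\rho_j$ occurs once in \eqref{mackey}, the function $\phi_P$ has only a $j$-component. For the same reason, restriction to $M(\AAA)$ in this model computes the $j$-component, up to a non-zero scalar. We absorb this scalar into the definition of $\CT_{P,j}$. Put
\[\mathcal{C}_{M,j}=\sum_{P\in\mathcal{P}(M)}\Eis_P(C_{M,j}).\]

The group $W$ acts on the pairs $(M,j)$, and $\mathcal{C}_{M,j}$ depends only on the orbit. The stabilizer of $(M,j)$ is $W_M$, because the centralizer of $j(\mathbb{T})$ lies in $M_S$.

\begin{lemm}\label{decomposition}
Let $\phi\in C_{M,j}$ and $P\in\mathcal{P}(M)$. Let $Q\in\mathcal{P}(M')$ and $j'\in\mathcal{J}(M')$. Then $\CT_{Q,j'}\Eis_P\phi=0$ unless $(M',j')$ is $W$-conjugate to $(M,j)$. For $Q\in\mathcal{P}(M)$ we have
\begin{equation}\label{intertwiner}
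\CT_{Q,j}\Eis_P\phi\,(m)=\delta_Q(m)^{-1/2}\int_{(N_Q\cap\bar N_P)(\AAA)}\phi_P(nm)\,dn,
\end{equation}
where the $F$-points have covolume $1$. Moreover $\mathcal{C}=\bigoplus\mathcal{C}_{M,j}$, the sum being over the $W$-orbits of pairs.
\end{lemm}
\begin{proof}
By the Bruhat decomposition \cite[II.1.7]{MW}, the cuspidal part of $(\Eis_P\phi)_Q$ is the sum of the functions
\[x\longmapsto\int_{(N_Q\cap w\bar N_Pw^{-1})(\AAA)}\phi_P(w^{-1}nx)\,dn\]
over the $w\in W/W_M$ with $wMw^{-1}=M'$. The map $H_P$ is proper on $\bar N_P(\AAA)$. So on $M'(\AAA)$, in each degree, the coordinates of the term indexed by $w$ are finite linear combinations of right translates of the coordinates of ${}^w\phi$.

These translates span a module of compactly supported cuspidal functions that is generated by its $\rho_{wj}$-isotypic part. By Fourier transform along the centre, this module embeds in a product of irreducible cuspidal representations. By Lemma \ref{disjoint}, it does not contain $\rho_{j'}$ unless $j'=wj$. This proves the first assertion. It also proves \eqref{intertwiner}, since $(M,j)$ has stabilizer $W_M$.

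The algebraic dual of $\mathcal{C}$ is the space of all functions of type $\rho^*$ on $G(F)\backslash G(\AAA)$. By \eqref{criterion} for $\rho^*$, such a function vanishes if it annihilates all the $\mathcal{C}_{M,j}$. So these spaces span $\mathcal{C}$. Their sum is direct by \eqref{criterion} and the first assertion.
\end{proof}

\subsection{$L$-functions in the Hecke algebra}
Fix $(M,j)$ with $C=C_{M,j}\neq0$. Let $R$ be the image in $\mathrm{End}(C)$ of the spherical Hecke algebra of $M$ outside $S$. It is graded by $\Lambda_M$. For $v\notin S$ we write the Satake isomorphism in terms of symbols $e_v^\mu$, $\mu\in X_*(T)$. We normalize it so that, for central $\mu$, the element $e_v^\mu$ is right translation by the value of $\mu$ at a uniformizer. Then $e_v^\mu$ has degree $(\deg v)\bar\mu$, where $\bar\mu$ is the image of $\mu$ in $\Lambda_M$. Put
\[\mathcal{L}_\beta(u)=\prod_{v\notin S}\ \prod_{\bar\alpha^\vee=\beta}\bigl(1-u^{\deg v}e_v^{\alpha^\vee}\bigr)^{-1}\in R[[u]].\]
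The coefficient of $u^n$ is homogeneous of degree $n\beta$.

\begin{prop}\label{unit}
The series $\mathcal{L}_\beta(u)$ is a polynomial of degree $Dm_\beta$. Its leading coefficient $\varepsilon_\beta$ satisfies
\[\varepsilon_\beta\varepsilon_{-\beta}=q^{Dm_\beta},\qquad\mathcal{L}_\beta(1)=\varepsilon_\beta\,\mathcal{L}_{-\beta}(q^{-1}).\]
The elements
\[\lambda_P=\prod_{\beta\in\Sigma_P}\mathcal{L}_{-\beta}(q^{-1}),\qquad P\in\mathcal{P}(M),\]
generate the unit ideal of $R$.
\end{prop}
\begin{proof}
Let $\Xi\subseteq A_M(\AAA)$ be the lattice of values of the cocharacters of $A_M$ at a uniformizer of some place outside $S$. Then $\mathbb{C}[\Xi]\subseteq R$, and $C$ is a finitely generated $\mathbb{C}[\Xi]$-module. So $R$ is a finitely generated commutative algebra. It is stable under adjoints for the $L^2$ inner product, and hence reduced. All the assertions can therefore be checked on the characters of $R$.

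The torus $\Hom(\Lambda_M,\mathbb{C}^\times)$ acts on $R$ through the grading. Every character of $R$ is the twist by some $z$ in this torus of a character $\chi$ that is trivial on $\Xi$. Since $C$ is a faithful finitely generated $R$-module, $\chi$ occurs in the coinvariants $C_\Xi$. These are the cusp forms of type $\rho_j$ on $\Xi M(F)\backslash M(\AAA)$. So $\chi$ is the system of Hecke eigenvalues of a representation $\sigma$ as in Proposition \ref{pure}.

By Corollary \ref{Lfunction}, the twisted character sends $\mathcal{L}_\beta(u)$ and $\mathcal{L}_{-\beta}(u)$ to
\[\prod_i\bigl(1-\gamma_i\,z(\beta)\,u\bigr)\qquad\text{and}\qquad\prod_i\bigl(1-q\gamma_i^{-1}z(\beta)^{-1}u\bigr).\]
This gives the degree and the two identities. Now choose $P$ whose closed chamber contains the linear form $\log|z|$. Then $|z(\beta)|\geq1$ for all $\beta\in\Sigma_P$. The value of $\lambda_P$ is a product of factors $1-\gamma_i^{-1}z(\beta)^{-1}$ with $|\gamma_i|=q^{1/2}$, so it is non-zero. Thus no character kills all the $\lambda_P$.
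\end{proof}

For $Q\in\mathcal{P}(M)$, consider the series whose degrees lie in a finite union of translates of $-\cgo_Q$. They form completions of $R$ and of $C$. The element $\lambda_Q$ has constant term $1$ and degrees in $-\cgo_Q$. So it has an inverse in the completed ring, and this inverse also has its degrees in $-\cgo_Q$.

\begin{prop}\label{structure}
There are homogeneous units $e_Q\in R$ of degree $D(\eta_Q-\eta_{P_0})$, and a linear isomorphism $\mathcal{C}_{M,j}\to C$, $f\mapsto f^\natural$, such that
\begin{equation}\label{natural}
\CT_{Q,j}f=e_Q^{-1}\lambda_Q^{-1}f^\natural\qquad\text{for all }Q\in\mathcal{P}(M).
\end{equation}
\end{prop}
\begin{proof}
We compute \eqref{intertwiner}. Put $N=N_Q\cap\bar N_P$. After the substitution $n\mapsto mnm^{-1}$, the integral is a product of local operators. We give each $N(\ooo_v)$ volume $1$, which introduces the global factor $q^{(1-g)\dim N}$.

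At $v\notin S$, the Gindikin--Karpelevich formula \cite{La} gives the operator
\[\prod_{\beta\in\Sigma_P-\Sigma_Q}\ \prod_{\bar\alpha^\vee=\beta}\frac{1-q_v^{-1}e_v^{\alpha^\vee}}{1-e_v^{\alpha^\vee}}.\]
At $v\in S$, the Iwahori decomposition of $K_{0,v}$ gives
\[\bar N_P(F_v)\cap P(F_v)K_{0,v}=\bar N_P(F_v)\cap K_{0,v},\]
and $\rho_j$ is trivial on this group. So the local operator is multiplication by the volume of $N(F_v)\cap K_{0,v}$, namely $q_v^{-\dim(N\cap\bar N_{P_0})}$. Altogether,
\[\CT_{Q,j}\Eis_P\phi=\prod_{\beta\in\Sigma_P-\Sigma_Q}c_\beta\,\frac{\mathcal{L}_\beta(1)}{\mathcal{L}_\beta(q^{-1})}\ \phi,
\qquad
c_\beta=\begin{cases}q^{(1-g-\deg S)m_\beta},&\beta\in\Sigma_{P_0},\\ q^{(1-g)m_\beta},&\beta\notin\Sigma_{P_0}.\end{cases}\]

Put $e_\beta=c_\beta\varepsilon_\beta$. Since $c_\beta c_{-\beta}=q^{-Dm_\beta}$, Proposition \ref{unit} gives $e_\beta e_{-\beta}=1$. Put $e_P=\prod_{\beta\in\Sigma_P-\Sigma_{P_0}}e_\beta$. Its degree is
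\[D\sum_{\beta\in\Sigma_P-\Sigma_{P_0}}m_\beta\beta=D(\eta_P-\eta_{P_0}).\]
By the functional equation in Proposition \ref{unit}, our formula becomes
\[\CT_{Q,j}\Eis_P\phi=e_Q^{-1}\lambda_Q^{-1}\,e_P\lambda_P\,\phi .\]

For $f=\sum_P\Eis_P\phi^{(P)}$, put $f^\natural=\sum_Pe_P\lambda_P\phi^{(P)}$. Then \eqref{natural} holds, which shows that $f^\natural$ depends only on $f$. If $f^\natural=0$, then every $\CT_{Q,j'}f$ vanishes, by Lemma \ref{decomposition} and conjugation by $W$. So $f=0$ by \eqref{criterion}. The map is surjective because the $e_P\lambda_P$ generate the unit ideal.
\end{proof}

\subsection{The spectral expansion}

\begin{theorem}\label{spectral}
Suppose that $\rho$ is irreducible. For sufficiently regular $Y$, the function $J(Y)$ is a quasi-polynomial, and
\[J^{\pol}(Y)=\sum_{(M,j)}n_{M,j}\,\vv_M(Y+D\eta),\]
where the sum is over the $W$-orbits of pairs. In particular, $J^{\pol}(-D\eta)=\sum_{\pi:\ \pi_\rho\neq0}m_\pi$.
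\end{theorem}
\begin{proof}
Let $f\in\mathcal{C}$. For $\alpha\in\Delta$, apply \eqref{criterion} to the product of $f_{P_\alpha}$ with the characteristic function of the set $\varpi_\alpha(H_B(x)-Y)>0$. With Lemma \ref{support} and conjugation by $W$, this gives the following criterion. The function $f$ is supported in $\mathcal{B}_Y$ if and only if, for all $M$, $j$ and $Q\in\mathcal{P}(M)$, the degrees of $\CT_{Q,j}f$ lie in $Y_Q-\cgo_Q$.

By Lemma \ref{decomposition}, this can be tested on each summand $\mathcal{C}_{M,j}$ separately. Let $f\in\mathcal{C}_{M,j}$. Multiplication by $\lambda_Q^{\pm1}$ preserves the series with degrees in a given translate of $-\cgo_Q$. So by \eqref{natural}, the condition for $Q$ says that the degrees of $f^\natural$ lie in
\[Y_Q+D(\eta_Q-\eta_{P_0})-\cgo_Q .\]
Taking all $Q$ together, they must lie in $\Pi_M(Y+D\eta)-D\eta_{P_0}$. Since $f\mapsto f^\natural$ is an isomorphism,
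\[J(Y)=\sum_{(M,j)}\ \sum_{\substack{d\in\Lambda_M\\ d+D\eta_{P_0}\in\Pi_M(Y+D\eta)}}\dim C_{M,j}^d .\]
Lemma \ref{lattice} gives the polynomial part. Finally $\vv_G=1$, and $\vv_M(0)=0$ for $M\neq G$. So the last assertion follows from \eqref{nG}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $p$ be very good for $G$. By Theorems \ref{spectral} and \ref{geometric},
\[\sum_{\pi:\ \pi_\rho\neq0}m_\pi=J^{\pol}(-D\eta)=\sum_{Z\in\mathcal{Z}}\vv_{M_Z}(-D\eta)\,\hh_Z(\theta).\]
By homogeneity and \eqref{zonotope}, we have $\vv_{M_Z}(-D\eta)=(-D)^{a_Z}b_Z$. This proves \eqref{mainformula}. Assertion (1) is Proposition \ref{hprop}(4).

If $\rho$ is a cuspidal filter, then \eqref{mackey} shows that $C_{M,j}=0$ for all $M\neq G$. By Theorem \ref{spectral}, $J^{\pol}$ is then constant. Evaluating it at $Y=0$ by Theorem \ref{geometric} gives (2). \qed

\appendix
\section{Two examples for $PGL_2$}\label{app}
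Let $G=PGL_2$ and let $p$ be odd. Suppose that $S\subseteq X(k)$ and that every $T_v$ is the split torus, identified with $\mathbb{G}_m$ by the positive root $\alpha$. Then $\rho$ is induced from a Borel subgroup. So $J(Y)$ is the number of isomorphism classes of bundles in $\mathcal{B}_Y$ with a flag at each $v\in S$, such that $\theta$ is trivial on the automorphism group.

\subsection{The projective line with three points}
Let $X=\mathbb{P}^1$ and $\deg S=3$, so that $D=1$. There are two indecomposable bundles with flags, namely $\ooo_X\oplus\ooo_X$ and $\ooo_X\oplus\ooo_X(1)$ with general flags. Both have trivial automorphism group. The others are classified by one of the four unordered partitions of $S$ into two possibly empty parts, together with a degree $d\in\mathbb{Z}$.

Let $R$ be the number of relations $\theta_1\theta_2^{\pm1}\theta_3^{\pm1}=1$. Then
\[J(Y)=2+R\cdot\#\{d\in\mathbb{Z}: |d|\leq\alpha(Y)\},\qquad J^{\pol}(Y)=2+2R\,\alpha(Y).\]
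By Theorem \ref{geometric}, the right side of \eqref{mainformula} equals $J^{\pol}(-\eta)=2-2R$ for every $\theta$.

If all $\theta_i^2\neq1$, then $R\leq1$. The sum of multiplicities is $2$ when $R=0$ and is $0$ when $R=1$. In the second case, the term of a non-trivial flat cancels that of the Hitchin stack of $G$.

Now take $\theta_1^2\neq1$, $\theta_2=\theta_1^{-1}$ and $\theta_3=1$. Then $R=2$, and the right side of \eqref{mainformula} is $-2$. So general position cannot be dropped, even at one place.

\subsection{An elliptic curve with one point}
Let $g=1$ and $S=\{\infty\}$, and suppose that $\theta^2\neq1$. Put $e=|\mathrm{Pic}^0_X(k)[2]|$. Hypotheses (a)--(c) of the introduction hold. Only the trivial flat contributes to \eqref{mainformula}, and every $t\neq0$ is generic for it. Write $\mathcal{M}(t)$ for the corresponding Hitchin stack.

Let $s\neq1$ be an automorphism of a point $(\mathcal{E},\varphi)$ of $\mathcal{M}(t)$. By the residue theorem, $(\mathcal{E},\varphi)$ has no reduction to $T$ over $\bar k$. Hence $\bar s=-1$, and $s$ reduces $\mathcal{E}$ to the normalizer of $T$, with a geometrically connected associated double cover $X'\to X$. The frame selects a rational point of $X'$ over $\infty$. There are $e-1$ such pointed covers.

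For each of them, the possible bundles are the torsors under the norm one torus of $X'|X$. The kernel of the norm $\mathrm{Pic}_{X'}\to\mathrm{Pic}_X$ has order $2$, so these torsors form a groupoid of cardinality $2$. The Higgs field is a section of $\mathcal{N}\otimes\omega_X(\infty)$, where $\mathcal{N}$ is a line bundle of order $2$. Exactly one such section has the given residue. As $N(1)=1$ and $N(-1)=0$, Theorem \ref{main} gives
\begin{equation}\label{elliptic}
\sum_{\pi:\ \pi_\rho\neq0}m_\pi=q^{-1}|\mathcal{M}(t)(k)|+2(e-1)\,\theta(-1),
\end{equation}
where $|\mathcal{M}(t)(k)|$ is the groupoid cardinality.

The last term can also be seen directly. In odd degree, the stable bundle has automorphism group $\mathrm{Pic}_X^0[2]$, which acts on the projective line of flags at $\infty$. The quotient has $q+1$ rational points. Of these, $e-1$ have a stabilizer of order $2$ and contribute $1+\theta(-1)$ each, and the others contribute $1$ each. The bundle $\ooo_X\oplus\ooo_X(\infty)$ with a general flag contributes $1$ more. A Hecke modification at $\infty$ exchanges odd and even degrees. So the total is $2(q+2)+2(e-1)\theta(-1)$.

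For $q\geq7$ both values of $\theta(-1)$ occur. So when $e>1$, the number \eqref{elliptic} depends on $\theta$. The formula of \cite[Theorem 1.1]{Yu}, in its arXiv version, has for $PGL_2$ only the term $H=G$, and that term is independent of $\theta$. The missing contribution comes from the involutions $s$ above. They are everywhere integral but are not $G(F)$-conjugate to elements of $G(k)$, contrary to \cite[Theorem 2.4.1]{Yu}. This phenomenon requires a disconnected centralizer, so it does not occur for simply connected groups.

\end{document}
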